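\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\fdeg}{fdeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

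\title{Formal degrees in the principal series of quasi-split groups, without types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ricci's theorem that the discrete series in the principal series of a quasi-split $p$-adic group satisfy the formal degree conjecture. No type is constructed. We show instead that the Plancherel measure defines a finitely supported trace on the endomorphism algebra of Bernstein's progenerator, and that such a trace is determined by its generic part. The reduction to unipotent representations then comes down to the rank one formula for Harish-Chandra's $\mu$-function. The proof works in every residual characteristic, including $2$ and $3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be any non-archimedean local field, and let $q$ be the cardinality of its residue field. Let $\mathcal G$ be a quasi-split connected reductive $F$-group and $\mathcal T$ the centralizer of a maximal split torus, and put $G=\mathcal G(F)$ and $T=\mathcal T(F)$. This paper concerns the formal degrees of the discrete series of $G$ whose cuspidal support is a character of $T$.

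Let $Z_s$ be the maximal split central torus of $G$, and let $\psi$ be an additive character of $F$ of order $0$. For an $L$-parameter $\varphi$ put $S^\sharp_\varphi=\pi_0(Z_{(G/Z_s)^\vee}(\varphi))$. Let $\Ad_{G^\vee}$ be the adjoint representation of ${}^LG$ on $\mathfrak g^\vee/\Lie Z(G^\vee)^{W_F}$. Formal degrees refer to the Haar measure on $G/Z_s$ recalled in Section \ref{S:density}. Hiraga, Ichino and Ikeda proposed the following formula.

\begin{conjecture}[{\cite[Conjecture 1.4]{HII}}]\label{HII}
If $\pi$ is an irreducible discrete series representation of $G$ with enhanced $L$-parameter $(\varphi,\rho)$, then
\[
\fdeg(\pi)=\frac{\dim\rho}{|S^\sharp_\varphi|}\,|\gamma(0,\Ad_{G^\vee}\circ\varphi,\psi)|.
\]
\end{conjecture}

\begin{theorem}\label{Main}
For Solleveld's local Langlands correspondence \cite{SolQS}, Conjecture \ref{HII} holds for every irreducible discrete series representation that occurs in a representation parabolically induced from $T$. There is no condition on the characteristic or the residual characteristic of $F$.
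\end{theorem}

This is the main theorem of Ricci \cite{Ricci}, whose proof assumes that the residual characteristic is not $2$ or $3$, and who had treated split groups earlier. Ricci compares a Bernstein block of $G$ with the Iwahori block of an unramified group $\JJ$, where the conjecture is a theorem of Feng, Opdam and Solleveld \cite{FOS}. For split groups this comparison of blocks goes back to Roche \cite{Roche} and Reeder \cite{Reeder}. The difficulty, already pointed out in the introduction of \cite{SolQS}, is that the correspondence is defined through the endomorphism algebra $\HH$ of a progenerator, whereas formal degrees are usually transported through a type. Accordingly, the longest part of \cite{Ricci} constructs types from concave functions, by an induction along a gallery in the building. Their volumes are then matched with Artin conductors root by root.

We keep Ricci's group $\JJ$, and like Ricci we take the construction of the correspondence and the unipotent case as known. The passage between $G$ and $\JJ$ is different. The Plancherel measure of $G$ defines a trace on $\HH$, and so does that of $\JJ(F)$. Two short arguments show that these traces are proportional.
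\begin{itemize}
\item Both traces are finitely supported. For $G$ this holds because a compactly supported function vanishes far out in $T$ (Proposition \ref{Finite}).
\item A finitely supported trace that is killed by a nonzero central element is zero, because $\HH$ is torsion-free over its centre (Lemma \ref{Rigid}).
\end{itemize}
It is therefore enough to compare the two Plancherel measures on principal series in general position. There they are given by $\gamma$-factors, and their ratio can be read off. The formal degrees are the atoms of the same measures, so they follow. No conductor has to be evaluated.

Several ingredients are classical. Traces on endomorphisms of projective representations are Hattori--Stallings traces, used for $p$-adic groups for instance by Dat \cite{Dat}. Identity \eqref{average} below is the computation behind Jacquet's lemma and Bernstein's stabilization theorem. The principle that the $\mu$-function governs the whole Plancherel measure is familiar from the contour integrals of Heiermann \cite{Hei01} and Opdam \cite{Opd03}, and from Opdam's spectral transfer morphisms \cite{Opd16}, which preserve Plancherel measures up to rational constants. Our contribution is the finite support argument, which gives the exact constants without residues.

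Section \ref{S:traces} is pure algebra, and Section \ref{S:plancherel} applies it to $G$. Section \ref{S:parameters} recalls how the correspondence is defined, and Section \ref{S:density} gives the Plancherel density of the principal series. Theorem \ref{Main} is proved in Section \ref{S:FD}.

\section{Finitely supported traces on affine Hecke algebras}\label{S:traces}

We recall some standard facts, see \cite[\S3, \S5]{Lus} and \cite[\S1]{SolAHA}. Consider a based root datum with lattice $X$, reduced root system $R\subset X$ and Weyl group $W^\circ$. Put $\TT=\Hom(X,\CC^\times)$, and let $\OO=\bigoplus_{x\in X}\CC\theta_x$ be its ring of regular functions.

An affine Hecke algebra $\HH^\circ$ for this datum has a basis $N_y$, $y\in X\rtimes W^\circ$. It has a trace $\tau_0$ with $\tau_0(N_yN_{y'})=\delta_{yy',1}$. It contains $\OO$, with $\theta_x=N_x$ for dominant $x$. The $N_w$ with $w\in W^\circ$ span a subalgebra $\HH_{\rm fin}$, and multiplication $\HH_{\rm fin}\otimes\OO\to\HH^\circ$ is bijective. The normalized intertwining elements give an embedding
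\[
\HH^\circ\subset\CC(\TT)\rtimes W^\circ
\]
in which $\HH_{\rm fin}$ is generated by the elements $(1+s_\alpha)c_\alpha$ with $\alpha$ simple. Here
\begin{equation}\label{cfunction}
c_\alpha=\frac{(1-q_\alpha^{-1}\theta_{-\alpha})(1+q_{\alpha*}^{-1}\theta_{-\alpha})}{(1-\theta_{-\alpha})(1+\theta_{-\alpha})},
\end{equation}
and the parameters will always satisfy $q_\alpha>1$ and $q_{\alpha*}\ge1$.

Let $W=W^\circ\rtimes\Gamma$ be a finite group acting faithfully on the variety $\TT$, such that $\Gamma$ permutes the $c_\alpha$ with $\alpha>0$. We do not require $\Gamma$ to fix the identity of $\TT$. For $r\in\Gamma$ and dominant $x$, the function $r(\theta_x)$ is a multiple of $\theta_{rx}$, and $rx$ is dominant. The \emph{extended affine Hecke algebra} $\HH=\HH^\circ\rtimes\Gamma$ has centre $\OO^W$. For $u$ in a dense Zariski open subset of $\TT$, the module $P_u=\HH\otimes_{\OO}\CC_u$ is the only simple module with central character $Wu$.

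\begin{definition}
A trace $\tau$ on $\HH$ is \emph{finitely supported} if, for each $h\in\HH$, we have $\tau(\theta_xh)=0$ for all but finitely many dominant $x\in X$.
\end{definition}

For example, $\tau_0$ is a finitely supported trace on $\HH^\circ$.

\begin{lemma}\label{Rigid}
Let $\tau$ be a finitely supported trace on $\HH$. If $\tau(z\HH)=0$ for some nonzero $z\in\OO^W$, then $\tau=0$.
\end{lemma}

\begin{proof}
Fix $r\in\Gamma$. Every $y\in X\rtimes W^\circ$ lies in $W^\circ xW^\circ$ for some dominant $x$. For a simple reflection $s\in W^\circ$ we have $N_{sy}=N_s^{\pm1}N_y$ and $N_{ys}=N_yN_s^{\pm1}$. Hence $N_y=h_1\theta_xh_2$ with $h_1,h_2\in\HH_{\rm fin}$, and $\tau(N_yr)=\tau(\theta_x\,h_2rh_1)$. The elements $h_2rh_1$ lie in a fixed finite-dimensional space, so $\tau(N_yr)=0$ for all but finitely many $y$.

Thus $d=\sum_y\tau(N_yr)N_{y^{-1}}$ is an element of $\HH^\circ$, and $\tau(hr)=\tau_0(dh)$ for all $h\in\HH^\circ$. By hypothesis $\tau_0(dz\HH^\circ)=0$, so $dz=0$. As $\HH^\circ$ is free over the domain $\OO$, we get $d=0$.
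\end{proof}

\section{The Plancherel trace for principal series}\label{S:plancherel}

Fix a Borel subgroup $B=TU$ with opposite $\bar B=T\bar U$, and let $T^0$ be the maximal compact subgroup of $T$. Fix an inertial class $\mathfrak s=[T,\chi]_G$ with $\chi$ unitary. Let $\TT$ be the variety of unramified twists of $\chi$, and $\TT_\un$ the set of unitary ones. The ring $\OO=\OO(\TT)$ is spanned by the functions $\theta_t:u\mapsto u(t)$, $t\in T$. Up to a scalar, $\theta_t$ depends only on the class of $t$ in $X=T/T^0$.

Let $t\in T$ act on $\OO$ by multiplication with $\theta_t$. By Bernstein's theory the normalized induction $\Pi=I_B^G(\OO)$ is a finitely generated projective generator of $\Rep(G)^{\mathfrak s}$. So $\pi\mapsto M(\pi)=\Hom_G(\Pi,\pi)$ is an equivalence from $\Rep(G)^{\mathfrak s}$ to the category of modules over
\[
\HH=\End_G(\Pi)^{\rm op}\supset\OO .
\]
For irreducible $\pi$, the central character of $M(\pi)$ is the cuspidal support of $\pi$.

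Let $A_{B'|B}$ be the standard intertwining operators between representations induced from Borel subgroups containing $T$. Harish-Chandra's rational function $\mu$ on $\TT$ is defined by $A_{B|\bar B}A_{\bar B|B}=\mu^{-1}$. It is the product of rank one functions $\mu_\beta$ over the positive reduced relative roots $\beta$ \cite[IV.3]{Wal}. Let $\Sigma^+$ be the set of those $\beta$ for which $\mu_\beta$ is not constant on $\TT$. We use two known facts.

\begin{itemize}
\item[(H1)] \cite[\S\S1--2]{SolQS}, \cite[\S3, Theorem 10.9]{SolEnd}. For a suitable base point in $\TT_\un$, the algebra $\HH$ is an extended affine Hecke algebra on $\TT$, and $W$ is the stabilizer of $\TT$ in $N_G(T)/T$. The class of $t$ in $X$ is dominant if and only if $|\beta(t)|\ge1$ for all $\beta\in\Sigma^+$. The parameters are those for which $\mu$ is a constant multiple of $\prod_{\alpha\in R}c_\alpha^{-1}$.
\item[(H2)] \cite[Proposition 1.10]{Hei11}. If all roots in $\Sigma^+$ are positive for $B'$, then $A_{B'|B}$ is regular and bijective at every point of $\TT$. It therefore gives an $\OO$-linear isomorphism $\Pi\cong I_{B'}^G(\OO)$.
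\end{itemize}

Let $\nu_G$ be the Plancherel measure. For $f\in C_c^\infty(G)$ we have $f(1)=\int\tr\pi(f)\,d\nu_G(\pi)$, and the integral converges absolutely.

\begin{proposition}\label{Finite}
For each $h\in\HH$ there is an $f_h\in C_c^\infty(G)$ with $\tr(h\,|\,M(\pi))=\tr\pi(f_h)$ for all irreducible $\pi$. The trace
\[
\tau_G(h)=\int\tr(h\,|\,M(\pi))\,d\nu_G(\pi)=f_h(1)
\]
is finitely supported.
\end{proposition}

\begin{proof}
Let $T_B^+$ be the set of $t\in T$ with $|\beta(t)|\geq1$ for all positive roots $\beta$. Choose a compact open subgroup $K\subset\bar U$ with $tKt^{-1}\subset K$ for all $t\in T_B^+$, and give it volume $1$. Let $v\in\Pi$ be the function supported on $BK$ and equal to $1$ on $K$. Then $tv$ is supported on $BtKt^{-1}$, and equals $\delta_B(t)^{1/2}\theta_t$ on $tKt^{-1}$. Averaging over $K$ gives
\begin{equation}\label{average}
\theta_tv=\delta_B(t)^{1/2}\int_K ktv\,dk\qquad(t\in T_B^+).
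\end{equation}

We claim that $v$ generates $\Pi$. Let $\Pi'$ be the subrepresentation it generates, and take $t_0\in T$ with $|\beta(t_0)|>1$ for all positive $\beta$. By \eqref{average}, $\theta_t\Pi'\subset\Pi'$ for $t\in T_B^+$. So the union $\bigcup_n\theta_{t_0}^{-n}\Pi'$ is increasing, and it is stable under both $G$ and $\OO$. It contains the vectors $t_0^nv$, whose supports shrink to a point of $B\backslash G$. Hence it contains all functions supported in $B\bar U$, and so all of $\Pi$. Since $\Pi$ is finitely generated, $\theta_{t_0}^{-n}\Pi'=\Pi$ for some $n$. Therefore $\Pi'=\Pi$.

As $\Pi$ is projective, the surjection $C_c^\infty(G)\to\Pi$, $f\mapsto fv$, has a section $s$ that is equivariant for left translations. Put $f_h=s(hv)$. Consider the linear maps
\[
M(\pi)\to\pi,\quad m\mapsto m(hv),\qquad\qquad \pi\to M(\pi),\quad \xi\mapsto\big(v'\mapsto\pi(s(v'))\xi\big).
\]
Their two composites are $m\mapsto m\circ h$ and $\pi(f_h)$. These have the same trace, which proves the first assertion.

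Applying $s\circ h$ to \eqref{average} and evaluating at $1$, we find
\[
\tau_G(\theta_th)=\delta_B(t)^{1/2}\int_Kf_h(t^{-1}k^{-1})\,dk\qquad(t\in T_B^+).
\]
This vanishes unless $t^{-1}$ lies in the compact set $\operatorname{supp}(f_h)K$. So it vanishes for all but finitely many classes in $T_B^+/T^0$.

The definition of $\tau_G$ does not involve $v$ or $s$. By (H2), the same conclusion therefore holds on $T_{B'}^+$ for each $B'$ that makes $\Sigma^+$ positive. These finitely many cones contain every dominant $t$: take for $B'$ the chamber containing $t^nt_0$ for large $n$.
\end{proof}

\section{Hecke algebra modules and L-parameters of principal series}\label{S:parameters}

Let $I_F\subset W_F$ be the inertia group and $\Fr$ a Frobenius element. Let $\varphi_\chi:W_F\to T^\vee\rtimes W_F$ be a parameter of $\chi$, and put
\[
J=Z_{G^\vee}(\varphi_\chi(I_F)),\qquad T_J^\vee=(T^\vee)^{I_F,\circ},\qquad T_0^\vee=(T^\vee)^{W_F,\circ}.
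\]
The correspondence of \cite{SolQS} attaches $(\varphi,\rho)$ to $\pi$ when $M(\pi)$ is a certain module $M(\varphi,\rho)$. Then $\pi$ is a discrete series if and only if $\varphi$ is bounded and discrete \cite[\S7]{SolQS}. We recall the three steps that define $M(\varphi,\rho)$ for bounded $\varphi$.

\begin{itemize}
\item[(L1)] \cite[\S\S4--5]{SolQS}. Every $u\in\TT$ has a parameter $\varphi_u$ that equals $\varphi_\chi$ on $I_F$ and satisfies $\varphi_u(\Fr)=t\varphi_\chi(\Fr)$ with $t\in T_J^\vee$. The map $t\mapsto u$ is a finite covering of $\TT$ by the torus of coinvariants $(T_J^\vee)_\Fr$. The group $W$ is the stabilizer of $\TT$ in $W(G^\vee,T^\vee)^{W_F}$. The algebra $\HH$, with its presentation, is identified with the algebra $\HH(\mathfrak s^\vee,q^{1/2})$ of \cite{AMS3}. Up to positive multiples, $R$ is the root system of $(J^\circ,T_0^\vee)$, with the positive roots given by $B^\vee$.

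\item[(L2)] Lusztig's reduction \cite[Theorems 8.6 and 9.3]{Lus}, in the form of \cite[Theorems 2.1.2 and 2.1.4]{SolAHA} and \cite[\S\S2--3]{AMS3}. Let $u\in\TT_\un$. The group $G_u=Z_{G^\vee}(\varphi_u)^\circ$ has maximal torus $T_0^\vee$. If $W_u^\circ$ is its Weyl group, the stabilizer of $u$ in $W$ is $W_u=W_u^\circ\rtimes\Gamma_u$. Let $\mathbb H_u\subset\CC(\Lie T_0^\vee)\rtimes W_u^\circ$ be the graded Hecke algebra of $G_u$, with equal parameters depending only on $q$.

Let $\mathcal C_u$ be the category of finite-dimensional $\HH$-modules whose $\OO$-weights have unitary part in $Wu$. For $M\in\mathcal C_u$, let $M_u$ be the sum of the generalized weight spaces with unitary part $u$. Then $M\mapsto M_u$ is an equivalence from $\mathcal C_u$ to the finite-dimensional $\mathbb H_u\rtimes\Gamma_u$-modules with real weights, and $\dim M=[W:W_u]\dim M_u$.

An element $\sum_{w\in W_u^\circ}wf_w$ of $\mathbb H_u$ acts on $M_u$ as follows. Transport the $f_w$ by $\xi\mapsto\exp(\xi)u$ to a neighbourhood of the characters with unitary part $u$, and extend them by zero. The same sum then lies in the analytic localization of $\HH^\circ$, and it acts on $M$.

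\item[(L3)] \cite[Theorem 3.20, \S4]{AMS2}, \cite[Theorem 3.18]{AMS3}, \cite[\S\S6--7]{SolQS}. Up to conjugacy, the bounded parameters of the block are the $\varphi$ with $\varphi|_{W_F}=\varphi_u$ for some $u\in\TT_\un$. Then $\varphi(\SL_2(\CC))\subset G_u$. Let $\rho^\circ$ be an irreducible representation of $\pi_0(Z_{G_u}(\varphi(\SL_2(\CC))))$ that occurs in the homology of the Springer fibre. To it is attached a simple $\mathbb H_u$-module $V(\varphi,\rho^\circ)$, which depends only on $G_u$ with its Borel pair, on $\varphi|_{\SL_2(\CC)}$ and on $\rho^\circ$. The enhancements $\rho$ of $\varphi$ in the block are those lying over such a $\rho^\circ$. The modules $M(\varphi,\rho)\in\mathcal C_u$ are labelled by Clifford theory, so that
\begin{equation}\label{clifford}
\Ind_{\mathbb H_u}^{\mathbb H_u\rtimes\Gamma_u}V(\varphi,\rho^\circ)\cong\bigoplus_\rho M(\varphi,\rho)_u^{\oplus[\rho:\rho^\circ]}.
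\end{equation}
\end{itemize}

We will not follow individual enhancements, but only the sums
\[
E_\varphi=\bigoplus_\rho M(\varphi,\rho)^{\oplus\dim\rho},\qquad V_\varphi=\bigoplus_{\rho^\circ}V(\varphi,\rho^\circ)^{\oplus\dim\rho^\circ}.
\]

\begin{lemma}\label{Universal}
Up to isomorphism, $E_\varphi$ is the only $M\in\mathcal C_u$ that has dimension $[W:W_u^\circ]\dim V_\varphi$ and is generated by an $\mathbb H_u$-submodule of $M_u$ isomorphic to $V_\varphi$.
\end{lemma}

\begin{proof}
Since $\sum_{\rho^\circ}[\rho:\rho^\circ]\dim\rho^\circ=\dim\rho$, formula \eqref{clifford} shows that $(E_\varphi)_u$ is induced from $V_\varphi$. By (L2), $E_\varphi$ has both properties. By Frobenius reciprocity, any other such $M$ is a quotient of $E_\varphi$, and it has the same dimension.
\end{proof}

\section{Computation of the Plancherel density}\label{S:density}

Give $F$ the self-dual measure for $\psi$. On a reductive $F$-group, let $\omega$ be the invariant top form over $\bar F$ that comes from a Chevalley model, and choose $c\in\bar F^\times$ such that $c\omega$ is defined over $F$. We use the Haar measure $|c|^{-1}|c\omega|$. This is the measure of \cite[Correction]{HII} and \cite{Ricci}, compare \cite[\S5]{GG}. The measure of $G/Z_s$ is the quotient of those of $G$ and $Z_s$.

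A Chevalley basis gives measures on $U$ and $\bar U$ in the same way, and we use these to define $\mu$. The factorization of $\omega$ on the big cell gives $d(nt\bar n)=\delta_B(t)^{-1}dn\,dt\,d\bar n$. For measures related in this way, Harish-Chandra's Plancherel theorem \cite[Th\'eor\`eme VIII.1.1]{Wal} has the following consequence.

\begin{itemize}
\item[(P)] There is a $W$-stable Zariski closed subset $Y\subsetneq\TT$ such that, on the representations with cuspidal support in $\TT\setminus Y$, the measure $\nu_G$ is the image under $u\mapsto I_B^G(u)$ of
\[
\frac{\mu(u)\,du}{|W|\vol(T^0)}.
\]
Here $du$ is the invariant probability measure on $\TT_\un$.
\end{itemize}
Indeed, the larger Levi subgroups contribute finitely many families of smaller dimension. We enlarge $Y$ so that $I_B^G(u)$ is irreducible, with module $P_u$, for all $u\notin Y$.

Write $a(V)$ for the Artin conductor of a representation $V$ of $I_F$. The volume in (P) is
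\begin{equation}\label{volume}
\vol(T^0)=q^{-a(\mathfrak t^\vee)/2}\cdot\det\big(1-q^{-1}\Fr\,\big|\,\Lie T_J^\vee\big)\cdot\big|\pi_0\big((T^\vee)^{I_F}\big)^{\Fr}\big|.
\end{equation}
Here the second factor is the volume of the integral points of the connected N\'eron model, for the N\'eron differential. The third is the index of that group in $T^0$, by the Kottwitz homomorphism; see \cite[Chapter 11, Appendix B]{KP} for both. The first factor converts the N\'eron differential into $\omega$ \cite{GG,CY}.

The next lemma is Langlands' formula for the $\mu$-function, established for principal series by Keys and Shahidi \cite{KS}. We repeat the classical computation, to show that it holds for our measures and in every characteristic.

\begin{lemma}\label{Mu}
For every unitary character $\chi$ of $T$ we have $\mu(\chi)=|\gamma(0,\mathfrak g^\vee/\mathfrak t^\vee,\psi)|$, where $W_F$ acts through $\varphi_\chi$.
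\end{lemma}

\begin{proof}
We allow $\psi$ to have any order. Both sides are products over the positive reduced roots, and are unchanged on passing to the simply connected cover of the derived group. Both are compatible with restriction of scalars if $\psi$ is composed with the trace, since Langlands' $\lambda$-factors have modulus $1$. So we may assume that $G$ is $\SL_2$ or $\SU_3(E/F)$.

Let $w$ be the standard Weyl element and $\xi$ the standard generic character of $U$. Jacquet's integral $\Omega(f)=\int_Uf(wn)\xi(n)^{-1}dn$ stabilizes on large compact open subgroups, and spans the space of Whittaker functionals of a principal series \cite[\S\S1--2]{CS}. Oscillatory integrals below are understood in the same way. The operator $Af(g)=\int_Uf(wng)\,dn$ thus satisfies $\Omega\circ A=b(\chi)\Omega$ for a scalar $b(\chi)$. As $\mu\geq0$ on unitary characters, $\mu(\chi)=|b(\chi)b(w\chi)|^{-1}$ there.

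For $n\ne1$ write $wnw\in Ut(n)wn'$ with $t(n)\in T$ and $n'\in U$. Testing on functions supported in $BwU$ gives, where $A$ converges,
\[
b(\chi)=\int_U(\chi\delta_B^{1/2})(t(n))\,\xi(n')\,dn ,
\]
with $n'$ restricted to a large compact open subgroup. Put $g_F(\chi)=\int_F\chi(x)\psi(x)|x|^{-1}dx$. By Tate's functional equation, $g_F(\chi)=\pm\gamma(0,\chi,\psi)^{-1}$. For $\SL_2$ and $n=n(x)$, the first entry of $t(n)$ is $1/x$ and $n'=n(-1/x)$. So $b(\chi)=\pm g_F(\chi)$, which settles this case.

For $\SU_3$, identify $T$ with $E^\times$ through the first entry, and write
\[
n(x,z)=\begin{pmatrix}1&x&z\\&1&\bar x\\&&1\end{pmatrix},\quad z+\bar z=x\bar x,\qquad
w=\begin{pmatrix}&&1\\&-1&\\1&&\end{pmatrix},\qquad \xi(n(x,z))=\psi(x+\bar x).
\]
Then $t(n)=\bar z^{-1}$, $n'=n(-x/z,1/z)$ and $\delta_B^{1/2}=|\cdot|_E$. Our measure is $dx\,dz$, where $dx$ is self-dual, and the fibres of the trace carry the quotient of the self-dual measures of $E$ and $F$. Substitute $z=x\bar xy$ with $y+\bar y=1$. Then $|z|_E^{-1}dn=|xy|_E^{-1}dx\,dy$, and $n\mapsto n'$ becomes $(x,y)\mapsto(-1/(\bar xy),\bar y)$. For $|\chi|=|\cdot|_E^s$ with $0<s<1/2$ we obtain
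\[
b(\chi)=g_E(\chi\circ N_{E/F})\,k(\chi),\qquad k(\chi)=\int_{y+\bar y=1}\chi(y)|y|_E^{-1}dy,
\]
the last integral being absolutely convergent. Writing the variable of $g_E(\chi)$ as its trace times $y$ gives $g_E(\chi)=g_F(\chi|_{F^\times})k(\chi)$. Up to a constant of modulus $1$ we have $g_E(\chi\circ N_{E/F})=g_F(\chi|_{F^\times})g_F(\omega_{E/F}\chi|_{F^\times})$, and hence
\[
b(\chi)=g_E(\chi)\,g_F(\omega_{E/F}\chi|_{F^\times}).
\]
This extends meromorphically to all $\chi$. On the Galois side, the two simple root spaces form $\Ind_{W_E}^{W_F}\chi$, and their bracket is its determinant $\omega_{E/F}\chi|_{F^\times}$. The negative root spaces correspond in the same way to $w\chi$.
\end{proof}

Finally, let $V$ be a representation of $W_F\times\SL_2(\CC)$ that is bounded on $W_F$. The complement of $V^{I_F}$ has trivial $L$-factors, and its $\varepsilon$-factor at $0$ has modulus $q^{a(V)/2}$ \cite[\S3]{Tate}. Therefore
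\begin{equation}\label{gamma}
|\gamma(0,V,\psi)|=q^{a(V)/2}\,|\gamma(0,V^{I_F},\psi)|.
\end{equation}

\section{Formal degree conjecture for principal series}\label{S:FD}

\subsection{The unramified group}

The group $J^\circ$ is reductive, as $\varphi_\chi(I_F)$ acts on $G^\vee$ through a finite group. The sum of the positive coroots of $G^\vee$ is a regular cocharacter with values in $T_J^\vee$. Hence $Z_{G^\vee}(T_J^\vee)=T^\vee$, and $(B^\vee\cap J^\circ,T_J^\vee)$ is a Borel pair of $J^\circ$.

Since $\varphi_\chi$ is bounded, $\varphi_\chi(\Fr)$ permutes suitable simple root vectors of $J^\circ$ up to scalars of modulus $1$. The simple roots are linearly independent, so we can remove these scalars by multiplying $\varphi_\chi(\Fr)$ with a compact element of $T_J^\vee$. This replaces $\chi$ by another point of $\TT_\un$. Now $\Ad\circ\varphi_\chi$ is an unramified action of $W_F$ on $J^\circ$ that preserves a pinning. As in \cite{Ricci}, let $\JJ$ be the unramified $F$-group with this $L$-group. It comes with an embedding
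\[
\eta:J^\circ\rtimes W_F\to{}^LG,\qquad j\rtimes w\mapsto j\varphi_\chi(w).
\]
Let $T_J\subset\JJ(F)$ be the torus dual to $T_J^\vee$, and $\TT_J$ its group of unramified characters. Let $\HH_J$ and $\mu_J$ be the algebra and the $\mu$-function of the corresponding block of $\JJ(F)$. By (L1), the Weyl group of this block is $W^\circ$, with no extension, and composition with $\eta$ is a $W^\circ$-equivariant finite covering $\eta:\TT_J\to\TT$. This covering is an isogeny followed by multiplication with $\chi$.

For $\JJ$ we use the unipotent case of the conjecture, in the following form.
\begin{itemize}
\item[(U)] \cite[Theorem 4.4, \S5]{SolUnip}, \cite[Theorems 2 and 2.1]{FOS}. Let $I\subset\JJ(F)$ be an Iwahori subgroup. An isomorphism of based root data identifies the Iwahori--Hecke algebra with $\HH_J$, so that the central character of $M(\sigma):=\sigma^I$ is the cuspidal support of $\sigma$. Label the $M(\sigma)$ as in Section \ref{S:parameters}. Then $\sigma$ is a discrete series if and only if its parameter is bounded and discrete, and in that case Conjecture \ref{HII} holds for $\sigma$.
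\end{itemize}
Every bounded unramified parameter of $\JJ$ occurs in this block, because semisimple elements of $J^\circ\rtimes\Fr$ are conjugate into $T_J^\vee\rtimes\Fr$ \cite[\S6]{Borel}.

Put $a=a(\Ad_{G^\vee}\circ\varphi_\chi)$. The inertia invariants of $\mathfrak g^\vee/\mathfrak t^\vee$ are $\Lie J^\circ/\Lie T_J^\vee$. So Lemma \ref{Mu} and \eqref{gamma} give
\begin{equation}\label{muratio}
\mu\circ\eta=q^{(a-a(\mathfrak t^\vee))/2}\mu_J
\end{equation}
on unitary characters, and hence as rational functions.

\begin{lemma}\label{Functor}
Pullback along $\eta$ embeds $\HH^\circ$ in $\HH_J$. The functor $\eta_*M=\HH\otimes_{\HH^\circ}M$ on $\HH_J$-modules satisfies
\[
\eta_*P_{u'}\cong P_{\eta(u')}\qquad\text{and}\qquad\eta_*E_{\varphi'}\cong E_{\eta\varphi'}
\]
for all $u'\in\TT_J$ and all bounded unramified parameters $\varphi'$ of $\JJ$.
\end{lemma}

\begin{proof}
By (L1), each root $\alpha$ of $\HH^\circ$ pulls back to a positive multiple of a root $\alpha'$ of $\HH_J$, and this bijection matches the simple roots. By (H1) and \eqref{cfunction}, we can recover $c_\alpha$ from those components of the divisor of $\mu$ on which $\theta_\alpha$ is constant. Namely, $c_\alpha$ has simple poles along the zeros of $\mu$, it has simple zeros along the poles of $\mu$ with $|\theta_\alpha|<1$, and it tends to $1$ as $\theta_\alpha\to\infty$. So \eqref{muratio} implies $c_\alpha\circ\eta=c_{\alpha'}$.

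The inclusion $\CC(\TT)\rtimes W^\circ\subset\CC(\TT_J)\rtimes W^\circ$ therefore identifies the two algebras $\HH_{\rm fin}$. This gives the embedding, the equality $\HH_J=\HH^\circ\otimes_\OO\OO(\TT_J)$, and the first isomorphism.

Let $\varphi'|_{W_F}=\varphi_{u'}$, and put $u=\eta(u')$ and $\varphi=\eta\varphi'$. The connected centralizer of $\varphi_{u'}$ in $J^\circ$ is $G_u$. So (L2) and (L3) yield the same algebra $\mathbb H_u$ and the same module $V=V_\varphi=V_{\varphi'}$ for both groups. The formula for the action of $\mathbb H_u$ in (L2) is compatible with pullback along $\eta$. Hence $V\subset(E_{\varphi'})_{u'}$ gives an $\mathbb H_u$-submodule $1\otimes V$ of $(\eta_*E_{\varphi'})_u$. It generates $\eta_*E_{\varphi'}$, because $V$ is stable under $\OO(\TT_J)$ and so $\HH^\circ V=\HH_JV=E_{\varphi'}$. Finally, $\eta_*E_{\varphi'}$ lies in $\mathcal C_u$ and has dimension $|\Gamma|\,[W^\circ:W_u^\circ]\dim V$. Now apply Lemma \ref{Universal}.
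\end{proof}

Let $C$ be the group of fixed points of $\varphi_\chi(\Fr)$ in $\pi_0(J)$, and let $J_1\subset J$ be its preimage.

\begin{lemma}\label{Components}
We have $|C|=|\Gamma|\cdot|\pi_0((T^\vee)^{I_F})^\Fr|$.
\end{lemma}

\begin{proof}
Let $N\subset J_1$ be the stabilizer of the Borel pair of $J^\circ$, so that $C=N/T_J^\vee$. For $n\in N$, the commutator of $n$ and $\varphi_\chi(\Fr)$ lies in $J^\circ$ and stabilizes the Borel pair, so it lies in $T_J^\vee$. Also, $n$ normalizes $T^\vee=Z_{G^\vee}(T_J^\vee)$. By (L1), $n$ thus defines an element of $W$, and this element lies in $\Gamma$ since it preserves the positive roots.

Conversely, an element of $\Gamma$ has a representative $n$ that conjugates $\varphi_\chi$ to one of the $\varphi_u$ of (L1), and then $n\in N$. So $C\to\Gamma$ is onto. Its kernel is $(J_1\cap T^\vee)/T_J^\vee=\pi_0((T^\vee)^{I_F})^\Fr$.
\end{proof}

\subsection{Reduction to unipotent representations}

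Let $\nu_J$ be the Plancherel measure of $\JJ(F)$, and put $\kappa=|C|\,q^{-a/2}$.

\begin{proposition}\label{Transfer}
For all $h\in\HH$,
\begin{equation}\label{transfer}
\int\tr(h\,|\,\eta_*M(\sigma))\,d\nu_J(\sigma)=\kappa\int\tr(h\,|\,M(\pi))\,d\nu_G(\pi).
\end{equation}
\end{proposition}

\begin{proof}
Call the left side $\tau_J(h)$. If $h=\sum_{r\in\Gamma}h_rr$ with $h_r\in\HH^\circ$, then the integrand is the trace of $\sum_rr^{-1}h_1r$ on $\sigma^I$. Hence
\[
\tau_J(h)=\vol(I)^{-1}\sum_{r\in\Gamma}\tau_0(r^{-1}h_1r),
\]
where $\tau_0$ is the standard trace of $\HH_J$. Both $\Gamma$ and pullback along $\eta$ preserve dominance, so the trace $\tau_J$ is finitely supported. By Proposition \ref{Finite}, so is $\tau_J-\kappa\tau_G$.

Let $Y$ and $Y_J$ be the exceptional sets in (P) for the two groups. Choose a nonzero $z\in\OO^W$ that vanishes on $Y\cup\eta(Y_J)$. By (P), \eqref{muratio} and Lemma \ref{Functor}, both $\tau_J(zh)$ and $\tau_G(zh)$ are multiples of $\int_{\TT_\un}\tr(zh\,|\,P_u)\mu(u)\,du$. The respective factors are
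\[
\frac{q^{-(a-a(\mathfrak t^\vee))/2}}{|W^\circ|\vol(T_J^0)}\qquad\text{and}\qquad\frac1{|W|\vol(T^0)}.
\]
By \eqref{volume} and Lemma \ref{Components} their ratio is $\kappa$. So $\tau_J-\kappa\tau_G$ vanishes on $z\HH$, and it is zero by Lemma \ref{Rigid}.
\end{proof}

From now on, let $\pi\in\Rep(G)^{\mathfrak s}$ be an irreducible discrete series with enhanced parameter $(\varphi,\rho)$. By (L1) and (L3), we may assume that $\varphi$ is the composite of $\eta$ with an unramified parameter of $\JJ$. Put $S_\varphi=Z_{G^\vee}(\varphi)$. As $\varphi$ is discrete, the inclusions
\begin{equation}\label{centres}
Z(G^\vee)^{W_F,\circ}\subset Z(J^\circ)^{W_F,\circ}\subset S_\varphi^\circ
\end{equation}
are equalities.

The lattice $\Lambda=X_*(Z_s)$ is the group of $W_F$-invariant characters of $G^\vee$. Let $\Lambda_J$ be the analogous lattice for $\JJ$. By \eqref{centres}, restriction to $J^\circ$ embeds $\Lambda$ in $\Lambda_J$ with finite index $m$. This index can exceed $1$: for $G=E^\times$ it is the ramification index of $E/F$.

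\begin{lemma}\label{Atoms}
We have
\[
m\,\kappa\,\fdeg(\pi)=\sum_\sigma[\eta_*M(\sigma):M(\pi)]\,\fdeg(\sigma),
\]
where $\sigma$ runs over the Iwahori-spherical discrete series of $\JJ(F)$.
\end{lemma}

\begin{proof}
We first fix the central character; this step is empty if $Z_s=1$. Evaluation at a uniformizer embeds $\Lambda$ as a discrete cocompact subgroup of the centres of $G$ and $\JJ(F)$. Let $\zeta$ be the character by which it acts on $\pi$. For $\lambda\in\Lambda$, the element $\theta_\lambda$ acts on $M(\pi')$ by the scalar $\pi'(\lambda)$, and on $\eta_*M(\sigma)$ by $\chi(\lambda)\sigma(\lambda)$.

Replace $h$ in \eqref{transfer} by $\zeta(\lambda)^{-1}\theta_\lambda h$ and sum over $\lambda$. On the right we get $\kappa\sum_\lambda\zeta(\lambda)f_h(\lambda)$, a finite sum, and similarly on the left. So \eqref{transfer} also holds for the Plancherel measures of $L^2(G/\Lambda,\zeta)$ and $L^2(\JJ(F)/\Lambda,\zeta\chi^{-1})$. The atoms of these measures are the discrete series, and their masses are the formal degrees with respect to $G/\Lambda$ and $\JJ(F)/\Lambda$. These are $\fdeg(\pi')/v$ and $\fdeg(\sigma)/(mv)$, where $v=\vol(Z_s/\Lambda)=(1-q^{-1})^{\operatorname{rank}\Lambda}$.

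Next we isolate the central character $y\in\TT/W$ of $M(\pi)$. All representations in \eqref{transfer} are tempered, hence unitary. So the central characters on both sides lie in a compact set $Q$ of orbits $Wu$ with $\bar u^{-1}\in Wu$. For $z\in\OO^W$, the function $z^*(u)=\overline{z(\bar u^{-1})}$ lies in $\OO^W$ and equals $\bar z$ on $Q$. Take generators $z_1,\dots,z_k$ of the maximal ideal of $y$, and put $z=1-\epsilon\sum z_iz_i^*$ with $\epsilon>0$ small. Then $z(y)=1$, and $0\le z<1$ on $Q\setminus\{y\}$.

Replace $h$ by $z^nh$ and let $n\to\infty$. By dominated convergence, only the finitely many representations with central character $y$ remain:
\[
\sum_\sigma\fdeg(\sigma)\tr(h\,|\,\eta_*M(\sigma))=m\,\kappa\sum_{\pi'}\fdeg(\pi')\tr(h\,|\,M(\pi')).
\]
The lemma follows from the linear independence of the characters of simple $\HH$-modules.
\end{proof}

Let $\Phi$ be the set of $J^\circ$-classes of unramified parameters $\varphi'$ of $\JJ$ such that $\eta\varphi'$ is $G^\vee$-conjugate to $\varphi$. They are all bounded and discrete, because $\varphi$ is.

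\begin{lemma}\label{Mass}
We have $\displaystyle\sum_{\varphi'\in\Phi}\frac1{|S^\sharp_{\varphi'}|}=\frac{m\,|C|}{|S^\sharp_\varphi|}$.
\end{lemma}

\begin{proof}
The group $S^\sharp_\varphi$ is the kernel of $S_\varphi\to\Hom(\Lambda,\CC^\times)$, and this map is already surjective on $S_\varphi^\circ\subset J^\circ$. So $S_\varphi$ and $S^\sharp_\varphi$ have the same image in $C$. A conjugate $g\varphi g^{-1}$ comes from an unramified parameter of $\JJ$ if and only if $g\in J_1$. Hence $\Phi=J^\circ\backslash J_1/S_\varphi$, and
\[
|\Phi|=|C|\,|S^\sharp_\varphi\cap J^\circ|\,/\,|S^\sharp_\varphi|.
\]
Likewise, $S^\sharp_{\varphi'}$ is the kernel of the surjection $Z_{J^\circ}(\varphi')\to\Hom(\Lambda_J,\CC^\times)$. It has index $m$ in the kernel of the map to $\Hom(\Lambda,\CC^\times)$, and the latter kernel is $J_1$-conjugate to $S^\sharp_\varphi\cap J^\circ$. So every term of the sum equals $m/|S^\sharp_\varphi\cap J^\circ|$.
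\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Insert the formal degrees given by (U) into Lemma \ref{Atoms}, and sum over the enhancements of each bounded discrete unramified parameter $\varphi'$. This gives
\[
m\,\kappa\,\fdeg(\pi)=\sum_{\varphi'}[\eta_*E_{\varphi'}:M(\pi)]\,\frac{|\gamma(0,\Ad_{J^\circ}\circ\varphi',\psi)|}{|S^\sharp_{\varphi'}|}.
\]
By Lemma \ref{Functor}, the multiplicity is $\dim\rho$ if $\varphi'\in\Phi$, and $0$ otherwise. For $\varphi'\in\Phi$, it follows from \eqref{centres} that $\Ad_{J^\circ}\circ\varphi'$ is the space of inertia invariants of $\Ad_{G^\vee}\circ\varphi$. By \eqref{gamma} and Lemma \ref{Mass},
\[
m\,\kappa\,\fdeg(\pi)=\dim\rho\cdot q^{-a/2}\,|\gamma(0,\Ad_{G^\vee}\circ\varphi,\psi)|\cdot\frac{m\,|C|}{|S^\sharp_\varphi|}.
\]
Since $\kappa=|C|\,q^{-a/2}$, this is the formula of Conjecture \ref{HII}.
\end{proof}

\end{document}
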